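\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\smd{\mathbin{\triangle}}
\def\Stab{\operatorname{Stab}}
\def\dpr{\operatorname{dp}}
\def\dprk{\operatorname{dp-rk}}
\def\vc{\operatorname{vc}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\title{NIP formulas in groups and the dimension of $G/G^{00}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

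\begin{abstract}
Let $\delta(x;\bar y)$ be a left-invariant NIP formula in a saturated group $G$. For pseudofinite $G$, Conant and Pillay proved generic compact domination for the right-stratified formula $\delta^r$. We find a measure-free condition that is necessary and sufficient for their theorem, and show that under it $\delta$-formulas are already dominated by $G/G^{00}_\delta$. For arbitrary $G$, we prove that the dimension of $G/G^{00}_\delta$ is at most the VC-codensity of $\delta$, which is optimal. For a group definable in an NIP theory, we bound the dimensions of $G/G^{00}$ and of the Ellis group by the dp-rank.
\end{abstract}

\maketitle

\section{Introduction}

A group definable in an NIP theory has a canonical compact quotient $G/G^{00}$. When the group has finitely satisfiable generics, this quotient determines each definable set up to a negligible error. Applications to combinatorics call for a version of this picture in which only one formula is NIP, and Conant and Pillay \cite{CP} provided one for pseudofinite groups. Their work leaves three natural questions. What is the right hypothesis on the group? Is it necessary to enlarge the given formula? How large can the compact quotient be? This paper answers all three.

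Let $G$ be a sufficiently saturated expansion of a group. Let $\delta(x;\bar y)$ be an NIP formula that is \emph{invariant}, meaning that the family of sets $\delta(G;\bar b)$ is closed under left translation. Put $\delta^r(x;\bar y,u):=\delta(x\cdot u;\bar y)$. This formula need not be NIP. For $\theta\in\{\delta,\delta^r\}$, a set is \emph{$\theta$-definable} if it is a Boolean combination of instances of $\theta$. We write $G^{00}_\theta$ for the intersection of the $\theta$-type-definable subgroups of bounded index, and $G^0_\theta$ for the intersection of the $\theta$-definable subgroups of finite index. A set is \emph{generic} if finitely many of its left translates cover $G$, and a type is generic if all of its members are.

The main theorem of \cite{CP} states that if $G$ is pseudofinite and $\mu$ is the pseudofinite counting measure, then the following hold.
\begin{enumerate}[(P1)]
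\item For $\delta^r$-definable sets, left genericity, right genericity and positive $\mu$-measure are equivalent.
\item $G^{00}_{\delta^r}$ is normal, $\delta^r$-type-definable and of bounded index. It is the stabilizer of each generic $\delta^r$-type, the common stabilizer of the generic $\delta$-types, and the set of $g$ with $\mu(gA\smd A)=0$ for all $\delta^r$-definable $A$.
\item $G^0_{\delta^r}$ is the preimage of the identity component of $G/G^{00}_{\delta^r}$. In particular it is normal, $\delta^r$-type-definable and of bounded index.
\item For each $\delta^r$-definable $A$, the cosets of $G^{00}_{\delta^r}$ that contain both a generic type in $A$ and a generic type outside $A$ form a closed set of Haar measure $0$.
\item Among finitely additive probability measures on $\delta^r$-definable sets, $\mu$ is the only left-invariant one, and the only left $G^{00}_{\delta^r}$-invariant one that lifts Haar measure.
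\end{enumerate}

\begin{definition}
We say that $\delta$ has \textbf{locally finitely satisfiable generics} (\textbf{lfsg}) if there is a generic $\delta^r$-type and, for every $\delta^r$-definable $A$, some small subset of $G$ meets every generic Boolean combination of left translates of $A$.
\end{definition}

In a pseudofinite group every invariant NIP formula is lfsg, by (P1) and the pseudofinite VC-theorem \cite[Section 2]{CP}. We write $\vc^*(\delta)$ for the \emph{VC-codensity}, the infimum of those $d$ for which there are $O(m^d)$ $\delta$-types over any $m$ parameter tuples. The integer $\dpr(\delta)$ is a local dp-rank (Definition \ref{def:dp}). Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $G$ be any sufficiently saturated expansion of a group, and let $\delta(x;\bar y)$ be invariant and NIP.
\begin{enumerate}[$(a)$]
\item \textnormal{(Local $G^{00}$)} $G^{00}_\delta$ has bounded index and is an intersection of countably many $\delta$-definable sets.
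\item \textnormal{(Dimension)} The compact homogeneous space $G/G^{00}_\delta$ satisfies
\[
\dim (G/G^{00}_\delta)\leq\dpr(\delta)\leq\min\{\vc^*(\delta),\dprk(G)\}.
\]
The quotient of $G$ by the normal core of $G^{00}_\delta$ is a finite-dimensional compact group.
\item \textnormal{(Exact hypothesis)} There is a finitely additive probability measure $\mu$ on $\delta^r$-definable sets satisfying \textnormal{(P1)--(P5)} if and only if $\delta$ is lfsg.
\item \textnormal{(Domination without stratification)} Suppose $\delta$ is lfsg. Then
\[
G^{00}_\delta=\{h\in G:\mu(Ah\smd A)=0\text{ for all $\delta$-definable }A\},
\]
and $G^{00}_{\delta^r}$ is the normal core of $G^{00}_\delta$. In particular $G/G^{00}_{\delta^r}$ is finite-dimensional. For $\delta$-definable $A$, the points of $G/G^{00}_\delta$ that contain both a generic $\delta$-type in $A$ and a generic $\delta$-type outside $A$ form a closed null set for the invariant measure.
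\end{enumerate}
\end{theorem}

The bound in $(b)$ is attained by pseudofinite groups in every dimension (Example \ref{ex:sharp}). It cannot be transferred to $\delta^r$. The dimension of $G/G^{00}_{\delta^r}$ is not bounded in terms of $\vc^*(\delta)$, and without lfsg the index of $G^{00}_{\delta^r}$ may be unbounded (Examples \ref{ex:wreath} and \ref{ex:free}). The proof of $(b)$ also gives a global result.

\begin{theorem}\label{thm:global}
Let $\mathbf G$ be a group definable in an NIP theory $T$, and let $M$ be any model. Let $\Gamma$ be the Ellis group of the action of $\mathbf G(M)$ on external types over $M$. Then
\[
\dim(\mathbf G/\mathbf G^{00})\leq\dim\Gamma\leq\dprk(\mathbf G).
\]
If $T$ is strongly dependent then $\dim\Gamma$ is finite.
\end{theorem}

\begin{remark}
Finite dimensionality, also called finite Archimedean rank, of local quotients was suggested by Pillay. Hrushovski \cite[Theorem 7.15]{Hr} proved it for quotients attached to a definable invariant measure and to parameters from a single strong type. The closest earlier work is by Stonestrom \cite{St}. He proved $\dim(G/G^{00}_\delta)\leq(4\vc^*(\delta))^2$ for \emph{bi-invariant} $\delta$ in NIP groups. He also proved that $\Gamma$ is finite-dimensional when $T$ and $M$ are countable and $T$ has uniformly bounded VC-codensity. We obtain the optimal bound and replace codensity by dp-rank, without assuming bi-invariance or countability.
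\end{remark}

\begin{remark}
That $G^{00}_\delta$ has bounded index can also be seen by localizing Shelah's argument \cite{Sh}; compare \cite{So}. A sufficient condition for (P1)--(P5) is given in \cite[Remark 1.3]{CP}. It postulates a bi-invariant measure that is locally definable and finitely satisfiable. In part $(c)$ the measure is constructed, and the condition is shown to be necessary. For the topological dynamics of local type spaces under amenability assumptions, see \cite{HK}.
\end{remark}

Section \ref{sec:pre} collects preliminaries. In Section \ref{sec:ellis} we replace the counting measure by Haar measure on an Ellis group. Ellis groups of tame flows are Hausdorff by work of Chernikov, Gannon and Krupi\'nski \cite{CGK} and Basso and Zucker \cite{BZ}. We give a short direct proof for finite VC-dimension, along with the separation and measurability properties that we need.

Section \ref{sec:dim} contains the main new argument, which turns an $n$-dimensional cube in a compact group into an ict-pattern of depth $n$. Parts $(a)$ and $(b)$ of Theorem \ref{thm:main}, and Theorem \ref{thm:global}, follow from it. Parts $(c)$ and $(d)$ are proved in Section \ref{sec:GCD}. Section \ref{sec:ex} gives examples and an application to finite groups: in NIP arithmetic regularity, the rank of the Bohr set can be taken to be the VC-dimension, whatever the error parameter.

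\section{Preliminaries}\label{sec:pre}

Compact spaces are Hausdorff. Measures on them are Radon probability measures, completed. We identify members of a Boolean algebra with clopen subsets of its Stone space, and so write $p\in A$ when the type $p$ contains $A$. ``Small'' and ``bounded'' mean less than the degree of saturation, a large strong limit cardinal.

\subsection{Set systems and VC-dimension}

A family has finite VC-dimension if and only if its independent subfamilies have bounded size. This property is preserved by duality and by Boolean combinations of bounded length. For this and the next fact see \cite[Chapter 6]{Sibook}.

\begin{fact}\label{fact:VC}
Let $\cS$ be a family of subsets of $\Omega$ of finite VC-dimension, and let $\nu$ be a finitely additive probability measure on an algebra containing $\cS$.
\begin{enumerate}[$(a)$]
\item Suppose that $\cS$ is finite, or that $\nu$ is a countable convex combination of point masses, or that $\Omega$ is compact and $\cS$ consists of clopen sets. For $\epsilon>0$ there are $\omega_1,\ldots,\omega_r\in\Omega$ such that $|\nu(S)-\frac1r|\{i:\omega_i\in S\}||\leq\epsilon$ for all $S\in\cS$. Here $r$ depends only on $\epsilon$ and the VC-dimension.
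\item $\cS$ is totally bounded in the pseudometric $\nu(S\smd S')$.
\item \textnormal{(Matou\v sek \cite{Mat})} There is $k$ such that for every $m\geq k$ there is $n$ with the following property. If $\cS_0\seq\cS$ is a finite family of nonempty sets, and among any $m$ of them some $k$ intersect, then some $n$ points pierce $\cS_0$.
\end{enumerate}
\end{fact}

The second and third cases of $(a)$ follow from the first, by truncation and by compactness of $\Omega^r$. Part $(b)$ follows from the first case applied to symmetric differences.

\begin{definition}\label{def:dp}
An \textbf{$(n,m)$-pattern} is an array of sets $(D_{ij})_{i\in[n],j\in[m]}$ such that, for each $\sigma\in[m]^n$, some point lies in $D_{ij}$ exactly when $j=\sigma(i)$. For a family $\cF$, let $\dpr(\cF)$ be the supremum of those $n$ such that, for all $m$, there is an $(n,m)$-pattern of sets $A\smd B$ with $A,B\in\cF$. Put $\dpr(\delta)=\dpr(\{\delta(G;\bar b):\bar b\in G^{\bar y}\})$.
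\end{definition}

Such a pattern yields $m^n$ types over $2nm$ parameter tuples, so $\dpr(\delta)\leq\vc^*(\delta)<\infty$. By compactness, patterns for all $m$ yield an ict-pattern of depth $n$, so $\dpr(\delta)\leq\dprk(G)$.

\subsection{Resolvable sets}

A subset $U$ of a compact space $Z$ is \emph{resolvable} if each nonempty closed $Z'\seq Z$ has a nonempty relatively open subset on which $1_U$ is constant. The following facts are standard in tame dynamics; compare \cite{GM}.

\begin{lemma}\label{lem:res}
Let $Z$ be compact.
\begin{enumerate}[$(a)$]
\item If $U_1,\ldots,U_r$ are resolvable, then every nonempty open set contains a nonempty open set on which all $1_{U_i}$ are constant. In particular, resolvable sets have nowhere dense boundary.
\item Resolvable sets are measurable for every measure on $Z$.
\item If $f\colon Z\to Y$ is a continuous surjection onto a compact space and $f\inv(U)$ is resolvable, then $U$ is resolvable.
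\item A pointwise limit of clopen sets from a family of finite VC-dimension is resolvable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Apply the definition to the closure of the open set, and iterate.

Part $(b)$. Remove $\sigma$-compact subsets realizing the inner measures of $U$ and $Z\setminus U$. If the remainder is not null, it contains a compact set of positive measure. Let $Z'$ be the support of the measure restricted to this set. Then a subset of $Z'$ of positive measure lies in $U$ or in $Z\setminus U$, a contradiction.

Part $(c)$. Given a nonempty closed $Y'\seq Y$, take a minimal closed $Z'$ with $f(Z')=Y'$. If $O\seq Z'$ is nonempty and relatively open, then $Y'\setminus f(Z'\setminus O)$ is a nonempty relatively open subset of $Y'$ contained in $f(O)$.

Part $(d)$. Suppose that the limit $U$ and its complement are both dense in a nonempty closed set $Z'$. Given members $C_1,\ldots,C_n$ of the family that are independent on $Z'$, choose a point in $U$ and a point outside $U$ in each of their atoms on $Z'$. Take $C_{n+1}$ agreeing with $U$ at these points. This produces arbitrarily large independent subfamilies.
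\end{proof}

\subsection{Compact groups}

For a closed subgroup $H$ of a compact group $K$, let $\dim(K/H)$ be the supremum of the dimensions of the manifolds $K/HN$, over closed normal $N$ with $K/N$ a Lie group. This is the usual topological dimension. If $\theta\colon K'\to K$ is a continuous epimorphism and $\theta(H')\seq H$, then $\dim(K/H)\leq\dim(K'/H')$. One-parameter subgroups lift along continuous epimorphisms of compact groups \cite[\S4.15]{MZ}. We write $F_i^e$ for the face $\{t_i=e\}$ of the cube $[0,1]^n$, where $e\in\{0,1\}$.

\begin{lemma}\label{lem:cpt}
Let $H$ be a closed subgroup of a compact group $K$.
\begin{enumerate}[$(a)$]
\item If $H$ has trivial normal core and $\dim(K/H)<\infty$, then $\dim K<\infty$.
\item If $n\leq\dim(K/H)$, there is a continuous $c\colon[0,1]^n\to K$ such that $c(F_i^0)H\cap c(F_i^1)H=\emptyset$ for all $i$.
\item If $\dim K=\infty$, there are pairs of disjoint closed sets $C_i^0,C_i^1\seq K$, for $i\geq1$, such that for every $n$ some continuous $c\colon[0,1]^n\to K$ satisfies $c(F_i^e)\seq C_i^e$ for all $i\leq n$ and $e\in\{0,1\}$.
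\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Choose $N$ attaining $\dim(K/H)$. For closed normal $N'\leq N$ with $K/N'$ Lie, the space $HN/HN'$ is finite, so the identity component $N^0$ lies in $HN'$. Intersecting over $N'$ gives $N^0\leq H$. As $N^0$ is normal, it is trivial. So each $N/N'$ is finite, and $\dim K=\dim(K/N)$.

Part $(b)$. Choose $N$ with $\dim(K/HN)\geq n$. Lift $n$ one-parameter subgroups of $K/N$, with linearly independent tangent vectors in $K/HN$, to one-parameter subgroups $\xi_i$ of $K$. After rescaling, $c(t)=\xi_1(t_1)\cdots\xi_n(t_n)$ is injective modulo $HN$.

Part $(c)$. Choose closed normal subgroups $K=N_0>N_1>\cdots$ with Lie quotients of strictly increasing dimension. Let $\xi_i$ be a one-parameter subgroup of $N_{i-1}$ that is injective on $[0,1]$ modulo $N_i$. By induction, $c_n(t)=\xi_1(t_1)\cdots\xi_n(t_n)$ is injective modulo $N_n$. For $n\geq i$ it agrees with $c_i(t_1,\ldots,t_i)$ modulo $N_i$. Put $C_i^e=c_i(F_i^e)N_i$.
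\end{proof}

\subsection{NIP formulas and generic sets}

Let $G$ and $\delta$ be as in Theorem \ref{thm:main}, and let $\theta\in\{\delta,\delta^r\}$. We use the following facts, none of which requires pseudofiniteness.

The left translates of any one $\delta^r$-definable set have finite VC-dimension, and dually so do its right translates \cite[Section 3]{CP}. If $H$ is $\theta$-type-definable of bounded index, then the natural map $S_\theta(G)\to G/H$ is continuous and equivariant, and closed subsets of $G/H$ have $\theta$-type-definable preimages in $G$ \cite[Section 4]{CP}.

Generic $\theta$-types exist if and only if the non-generic $\theta$-definable sets form an ideal. In that case they form the unique minimal subflow of $S_\theta(G)$, and a $\theta$-definable set is generic if and only if it contains one \cite{New}.

Finally, compactness gives the following.
\begin{itemize}
\item[$(*)$] If membership in a type-definable set is determined by membership in the sets of a small family of $\theta$-definable sets, then the set is $\theta$-type-definable.
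\end{itemize}

\section{The Ellis group}\label{sec:ellis}

In this section $G$ is an abstract group. We fix a left-invariant Boolean algebra $\cB$ of subsets of $G$ such that the left translates of each member have finite VC-dimension. Let $X$ be its Stone space, and let $\cE$ be the closure of $G$ in $X^X$. The clopen subsets of $\cE$ are the Boolean combinations of the sets $[A,q]=\{x:xq\in A\}$, for $A\in\cB$ and $q\in X$.

Fix a minimal left ideal $\cM\seq\cE$ and an idempotent $u\in\cM$. Recall from \cite{Gl} that $\cM$ is a minimal flow, that $xu=x$ for $x\in\cM$, and that $\Gamma=u\cM$ is a group with identity $u$, the \emph{Ellis group}. For $y\in\cM$, the map $x\mapsto xy$ is an automorphism of the flow $\cM$.

\begin{lemma}\label{lem:transfer}
Given finitely many $x_i,y_j\in\cE$, $A_i\in\cB$ and $q_i\in X$, there are $g_i,b_j,h_i\in G$ such that $x_iy_jq_i\in A_i$ if and only if $g_ib_jh_i\in A_i$. If all $q_i$ are equal, we can take $h_i=1$. In particular, for clopen $D\seq\cE$, the relation $xy\in D$ has finite VC-dimension.
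\end{lemma}
\begin{proof}
Choose $g_i$ close to $x_i$, then $b_j$ close to $y_j$, then $h_i$ close to $q_i$. Each step must preserve only finitely many clopen conditions. If all $q_i$ are equal, use a single $h$ and absorb it into the $b_j$. The last statement follows for $D=[A,q]$, and hence for Boolean combinations.
\end{proof}

The next proof adapts to random walks a known argument for unique ergodicity of minimal tame systems; compare \cite{Kr}.

\begin{proposition}\label{prop:lambda}
There is a measure $\lambda$ on $\cM$ invariant under all automorphisms of the flow $\cM$.
\end{proposition}
\begin{proof}
Fix finitely many clopen sets and finitely many automorphisms. By weak$^*$ compactness, it is enough to find a measure for which these automorphisms preserve the measures of these sets. Choose a countable subgroup $G_0\leq G$ and a countable algebra of clopen sets containing the given ones, such that
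\begin{itemize}
\item the algebra is invariant under $G_0$, the given automorphisms and their inverses;
\item finitely many $G_0$-translates of each nonempty member cover $\cM$.
\end{itemize}
The Stone space $Y$ of this algebra is a metrizable minimal $G_0$-flow, on which the given automorphisms act. Fix a probability measure $m$ on $G_0$ of full support, and put $Pf(y)=\sum_gm(g)f(gy)$. There are $P$-invariant measures on $Y$, and automorphisms permute them. We show that there is only one. Any extension of it to $\cM$ is then as required.

By the Krein--Milman theorem it suffices to compare two extreme $P$-invariant measures $\nu,\nu'$. Both have full support, by minimality. Fix a clopen $D\seq Y$ and put $f_n=\frac1n\sum_{i<n}P^i1_D$. By the mean ergodic theorem we may pass to a subsequence along which $f_n\to\nu(D)$ $\nu$-almost everywhere and $f_n\to\nu'(D)$ $\nu'$-almost everywhere.

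We have $f_n(y)=m_n(\{g:gy\in D\})$ for a probability measure $m_n$ on $G_0$. Given $\epsilon>0$, Fact \ref{fact:VC}$(a)$ provides $r$ and $g_{n,1},\ldots,g_{n,r}$ such that $f_n$ is uniformly within $\epsilon$ of $\frac1r\sum_j1_{g_{n,j}\inv D}$. Let $U_j$ be the limit of $g_{n,j}\inv D$ along a fixed nonprincipal ultrafilter. By Lemma \ref{lem:res}, all $1_{U_j}$ are constant on some nonempty open set. This set contains a point where $f_n\to\nu(D)$ and a point where $f_n\to\nu'(D)$. Hence $|\nu(D)-\nu'(D)|\leq2\epsilon$, and so $\nu=\nu'$.
\end{proof}

For clopen $D\seq\cE$, define a pseudometric on $\cM$ by
\[
d_D(y,z)=\lambda(\{x\in\cM:1_D(xy)\neq1_D(xz)\}).
\]
Give $\Gamma$ the topology generated by all the $d_D$. For $C\seq\Gamma$, we write $\overline C$ for the closure of $C$ in $\cM$. For $q\in X$, put $\Gamma_q=\{\gamma\in\Gamma:\gamma q=uq\}$, the stabilizer of $uq$.

\begin{proposition}\label{prop:Gamma}\leavevmode
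\begin{enumerate}[$(a)$]
\item $\Gamma$ is a compact Hausdorff group, and each $\Gamma_q$ is closed. The map $f\colon\overline\Gamma\to\Gamma$, $y\mapsto uy$, is continuous.
\item For clopen $D\seq\cE$, the set $D\cap\Gamma$ is Haar measurable in $\Gamma$.
\item Disjoint closed sets $C^0,C^1\seq\Gamma$ are separated by a clopen subset of $\cE$. If $C^0\Gamma_q\cap C^1\Gamma_q=\emptyset$, they are separated by a set $[A,q]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. Invariance of $\lambda$ gives $d_D(wy,wz)=d_D(y,z)$ for $w\in\cM$. Also $d_D(y\gamma,z\gamma)=d_{D'}(y,z)$, where $D'=\{x:x\gamma\in D\}$. So the functions $|\gamma|_D:=d_D(u,\gamma)$ are symmetric and subadditive, and their family is closed under conjugation. Thus $\Gamma$ is a topological group. Note that $d_D(y,y\gamma)=|\gamma|_D$ for all $y\in\cM$.

If $\gamma\in\Gamma_q$ then $|\gamma|_{[A,q]}=0$ for all $A$. Suppose $\gamma\notin\Gamma_q$. Then $x\gamma q\neq xuq$ for every $x\in\cM$, as one sees by applying $(ux)\inv u$. So the clopen sets $\{x:1_A(x\gamma q)\neq1_A(xuq)\}$ cover $\cM$. By compactness one of them has positive measure, that is, $|\gamma|_{[A,q]}>0$. Hence $\Gamma_q$ is closed. Since $\bigcap_q\Gamma_q=\{u\}$, the group $\Gamma$ is Hausdorff.

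\medskip
\noindent\emph{Claim}: Given $D$ and $\epsilon>0$, each point of $\cM$ has an open neighborhood $V$ such that $|\gamma|_D\leq\epsilon$ whenever $\gamma\in\Gamma$ and $V\gamma\cap V\neq\emptyset$.

\noindent\emph{Proof}: By Lemma \ref{lem:transfer} and Fact \ref{fact:VC}$(a)$, there are $x_1,\ldots,x_r\in\cM$ such that $d_D(y,z)\leq\epsilon$ whenever $1_D(x_iy)=1_D(x_iz)$ for all $i$. Each set $\{y:x_iy\in D\}$ is a pointwise limit of translates of $D$. By Lemma \ref{lem:res}, some nonempty open $V\seq\cM$ has $d_D$-diameter at most $\epsilon$. Then $V$ has the required property. So do its $G$-translates, and these cover $\cM$. \hfill$\dashv$
\medskip

Suppose a net $(\gamma_i)$ in $\Gamma$ converges in $\cM$ to $y$, and take $V\ni uy$ as in the Claim. Both $u\cdot y$ and $u\cdot uy$ lie in $V$, so there is $g\in G$ with $gy,guy\in V$. Eventually $(guy)\cdot(uy)\inv\gamma_i=g\gamma_i\in V$, and so $d_D(uy,\gamma_i)\leq\epsilon$. Thus $\gamma_i\to uy$ in $\Gamma$. It follows that $\Gamma$ is compact. As $\Gamma$ is a regular space, it also follows that $f$ is continuous.

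Part $(b)$. The set $f\inv(D\cap\Gamma)=\{y\in\overline\Gamma:uy\in D\}$ is a pointwise limit of translates of $D$. Apply parts $(d)$, $(c)$ and $(b)$ of Lemma \ref{lem:res}.

Part $(c)$. We have $f(\overline{C^e})\seq C^e$, so $\overline{C^0}$ and $\overline{C^1}$ are disjoint. This gives the first statement. If $y_0q=y_1q$ with $y_e\in\overline{C^e}$, then $f(y_0)q=f(y_1)q$, and so $C^0\Gamma_q$ meets $C^1\Gamma_q$. Under the second hypothesis, $\overline{C^0}q$ and $\overline{C^1}q$ are therefore disjoint closed subsets of $X$. Separate them by some $A\in\cB$.
\end{proof}

\begin{remark}
This topology is the usual $\tau$-topology. The $\tau$-closure of $C$ is $\Gamma\cap(u\circ C)=u(u\circ C)$, where $u\circ C$ is the set of limits of nets $g_ic_i$ with $g_i\to u$ and $c_i\in C$. If $g_ic_i\to\gamma\in\Gamma$ then also $g_i\gamma\to\gamma$, so $c_i\to\gamma$ in $\Gamma$ by the Claim. Conversely, the closure of $C$ in $\Gamma$ lies in $f(\overline C)\seq u(u\circ C)$.
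\end{remark}

\begin{lemma}\label{lem:factor}
Let $G\to K$ be a homomorphism with dense image in a compact group, and let $H\leq K$ be closed with trivial normal core. Suppose $\rho\colon X\to K/H$ is continuous and equivariant, with $\rho(q)=H$. Then there is a continuous epimorphism $\theta\colon\Gamma\to K$ with $\theta(\Gamma_q)\seq H$.
\end{lemma}
\begin{proof}
The map $\rho$ is onto, and the Ellis semigroup of $K/H$ is $K$. So there is a continuous semigroup epimorphism $\theta\colon\cE\to K$ with $\rho(xp)=\theta(x)\rho(p)$. As $K$ is a group, $\theta(u)=1$ and $\theta(\Gamma)=\theta(\cM)=K$. We have $\theta\circ f=\theta$ on $\overline\Gamma$, and $f$ is a quotient map, so $\theta|_\Gamma$ is continuous. For $\gamma\in\Gamma_q$ we get $\theta(\gamma)H=\rho(uq)=H$.
\end{proof}

\section{Dimension and $G^{00}$}\label{sec:dim}

\subsection{From cubes to patterns}

If $n$ sets separate the opposite faces of an $n$-cube, then their boundaries meet, and they continue to meet after small translations. To produce a pattern, we replace each boundary by the symmetric difference of two nearby random translates. We use the Poincar\'e--Miranda theorem: if $\psi_1,\ldots,\psi_n\colon[0,1]^n\to\R$ are continuous and $\psi_i=e$ on $F_i^e$, then at some point all $\psi_i$ equal $\frac12$.

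\begin{lemma}\label{lem:cube}
Let $K$ be a compact group and $c\colon[0,1]^n\to K$ a continuous map. For $i\leq n$, let $U_i$ be a Boolean combination of Haar measurable sets $U_{i,1},\ldots,U_{i,s}$. Suppose that $U_i$ contains a neighborhood of $c(F_i^1)$ and is disjoint from a neighborhood of $c(F_i^0)$. Then for every $m$ there is an $(n,m)$-pattern in $K$ whose $i$th row consists of sets $aU_{i,l}\smd bU_{i,l}$, with $a,b\in K$ and $l\leq s$.
\end{lemma}
\begin{proof}
Let $\eta$ be Haar measure, and let $\eta_W$ denote its normalized restriction to an open set $W$. Choose an open identity neighborhood $W$ such that $WWc(F_i^1)\seq U_i$ and $WWc(F_i^0)\cap U_i=\emptyset$ for all $i$. Put $\beta=(4/(9s))^n$, and fix $\epsilon>0$ with $nm^{n+1}\epsilon<\beta^{m^n}$. Translation is continuous in $L^1(\eta)$, so there is an open identity neighborhood $V\seq W$ such that
\begin{equation}\label{eq:thin}
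\eta(v\inv U_{i,l}\smd w\inv U_{i,l})\leq\epsilon\,\eta(W)\qquad\text{for all }v,w\in V\text{ and all }i,l.
\end{equation}

Define $\varphi_i(x)=\eta_V(\{v:vx\in U_i\})$. For $a\in K$ we have
\[
|\varphi_i(ax)-\varphi_i(ax')|\leq\eta(U_ix\inv\smd U_ix'^{-1})/\eta(V),
\]
so the functions $x\mapsto\varphi_i(ax)$ are equicontinuous. Given $\bar a\in W^n$, the function $t\mapsto\varphi_i(a_ic(t))$ equals $e$ on $F_i^e$. By Poincar\'e--Miranda, some $x\in K$ satisfies $\varphi_i(a_ix)=\frac12$ for all $i$. By equicontinuity and compactness, there is therefore a Borel map $z\colon W^n\to K$ with finite image such that
\[
\tfrac13<\varphi_i(a_iz(\bar a))<\tfrac23\qquad\text{for all }\bar a\in W^n\text{ and }i\leq n.
\]

Choose $v_1,w_1,\ldots,v_n,w_n$ independently according to $\eta_V$. For fixed $\bar a$, the events $a_iz(\bar a)\in v_i\inv U_i\smd w_i\inv U_i$ are independent, and each has probability at least $4/9$. By Fubini's theorem we may fix the $v_i,w_i$ so that all $n$ events hold for a set of $\bar a$ of $\eta_W^n$-measure at least $(4/9)^n$. A point of $v_i\inv U_i\smd w_i\inv U_i$ lies in $v_i\inv U_{i,l}\smd w_i\inv U_{i,l}$ for some $l$. So we can choose $l(1),\ldots,l(n)$ such that, with $D_i=v_i\inv U_{i,l(i)}\smd w_i\inv U_{i,l(i)}$, the set
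\[
P=\{\bar a\in W^n:a_iz(\bar a)\in D_i\text{ for all }i\}
\]
has $\eta_W^n$-measure at least $\beta$.

Now choose $a_{ij}$, for $i\in[n]$ and $j\in[m]$, independently according to $\eta_W$. For $\sigma\in[m]^n$ put $\bar a_\sigma=(a_{i\sigma(i)})_{i\leq n}$. Applying Jensen's inequality once in each of the $n$ coordinates gives
\[
\Pr(\bar a_\sigma\in P\text{ for all }\sigma)\geq\beta^{m^n}.
\]
If $j\neq\sigma(i)$, then $a_{ij}$ is independent of $z(\bar a_\sigma)$. So \eqref{eq:thin} and right invariance of $\eta$ give $\Pr(a_{ij}z(\bar a_\sigma)\in D_i)\leq\epsilon$. There are at most $nm^{n+1}$ such triples $(\sigma,i,j)$. By the choice of $\epsilon$, some outcome satisfies
\[
z(\bar a_\sigma)\in a_{ij}\inv D_i\iff j=\sigma(i)
\]
for all $\sigma,i,j$. The sets $a_{ij}\inv D_i$ form the required pattern.
\end{proof}

\subsection{The dimension bounds}

\begin{proposition}\label{prop:dim}
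In the setting of Section \ref{sec:ellis}, suppose that $\cB$ is generated by a left-invariant family $\cF$ of finite VC-dimension. Then for every $q\in X$, the space $\Gamma/\Gamma_q$ is metrizable and $\dim(\Gamma/\Gamma_q)\leq\dpr(\cF)$.
\end{proposition}
\begin{proof}
For $A\in\cB$ put $U_A=[A,q]\cap\Gamma$. These sets are Haar measurable, and $A\mapsto U_A$ is a Boolean homomorphism.

Let $n\leq\dim(\Gamma/\Gamma_q)$, and take $c$ from Lemma \ref{lem:cpt}$(b)$. The sets $c(F_i^0)$ and $c(F_i^1)$ have closed neighborhoods with disjoint images in $\Gamma/\Gamma_q$. By Proposition \ref{prop:Gamma}$(c)$, these neighborhoods are separated by some $U_{A_i}$. Write $A_i$ as a Boolean combination of members of $\cF$. For every $m$, Lemma \ref{lem:cube} gives an $(n,m)$-pattern in $\Gamma$ of sets $\alpha\inv U_A\smd\alpha'^{-1}U_A$ with $A\in\cF$. Note that $\gamma\in\alpha\inv U_A$ means $\alpha\gamma q\in A$. So Lemma \ref{lem:transfer}, applied to the $m^n$ witnesses, turns this into an $(n,m)$-pattern in $G$ of sets $g\inv A\smd g'^{-1}A$. Hence $n\leq\dpr(\cF)$.

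By Lemma \ref{lem:transfer}, the family $\{U_A:A\in\cF\}$ has finite VC-dimension. By Fact \ref{fact:VC}$(b)$, the algebra $\{U_A:A\in\cB\}$ therefore has a countable subset $\{U_k\}$ that is dense in it for the $L^1(\Gamma)$ norm. Each $U_A$ is right $\Gamma_q$-invariant. If $\gamma\notin\Gamma_q$, choose a closed identity neighborhood $C$ with $C\Gamma_q\cap C\gamma\Gamma_q=\emptyset$. Some $U_A$ contains $C$ and misses $C\gamma$, so $U_A\gamma\inv\smd U_A$ is not null. Hence $\gamma\Gamma_q\mapsto(U_k\gamma\inv)_k$ is a continuous injection of $\Gamma/\Gamma_q$ into $L^1(\Gamma)^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(a)$ and $(b)$]
Let $\cB$ be the algebra of $\delta$-definable sets, so that $X=S_\delta(G)$, and let $q$ be the type of $1$. Let $H$ be any $\delta$-type-definable subgroup of bounded index. Its normal core $R$ is an intersection of boundedly many conjugates of $H$, so $G/R$ is a compact group. Apply Lemma \ref{lem:factor} to $X\to G/H=(G/R)/(H/R)$. It shows that $G/H$ is a continuous image of $\Gamma/\Gamma_q$, of no larger dimension. By Proposition \ref{prop:dim}, $G/H$ is metrizable and $\dim(G/H)\leq\dpr(\delta)$.

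In particular, every such $H$ has index at most $2^{\aleph_0}$. These subgroups are closed under small intersections, so they contain no strictly decreasing chain of length $(2^{\aleph_0})^+$. Hence there is a least one, which is $G^{00}_\delta$. By metrizability, the identity coset pulls back to a closed $G_\delta$ subset of $X$, and such a set is a countable intersection of clopen sets. This proves $(a)$ and the inequality in $(b)$. The last assertion of $(b)$ follows from Lemma \ref{lem:cpt}$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Section \ref{sec:ellis} to $G=\mathbf G(M)$ and the algebra $\cB$ of its externally definable subsets. Lemma \ref{lem:factor}, for the natural map $X\to\mathbf G/\mathbf G^{00}$, gives the first inequality.

Let $n\leq\dim\Gamma$, and take $c$ from Lemma \ref{lem:cpt}$(b)$ with trivial $H$. By Proposition \ref{prop:Gamma}$(c)$, neighborhoods of $c(F_i^0)$ and $c(F_i^1)$ are separated by a Boolean combination of finitely many sets $[A,q]$. By Lemmas \ref{lem:cube} and \ref{lem:transfer}, for every $m$ there is an $(n,m)$-pattern in $G$ whose $i$th row consists of sets $gAh\smd g'Ah'$, with $A$ in a finite list depending only on $i$. These sets are traces on $G$ of instances of a single formula $\psi_i(x;\bar y)$, which does not depend on $m$. By compactness, $\psi_1,\ldots,\psi_n$ give an ict-pattern in $\mathbf G$. So $n\leq\dprk(\mathbf G)$.

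If $\dim\Gamma=\infty$, separate neighborhoods of the sets $C_i^0,C_i^1$ of Lemma \ref{lem:cpt}$(c)$ instead. Now $\psi_i$ depends on neither $n$ nor $m$. Compactness gives an ict-pattern of depth $\omega$, so $T$ is not strongly dependent.
\end{proof}

\section{Generic compact domination}\label{sec:GCD}

We return to the setting of Theorem \ref{thm:main}. The following lemma is a form of results of Simon \cite{SimGCD} and of Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}. We include a proof, since we do not assume metrizability.

\begin{lemma}\label{lem:null}
Let $O_0,O_1$ be open subsets of a compact group $K$, and suppose that $C=\overline{O_0}\cap\overline{O_1}$ has positive Haar measure. Then for every $k$ there are $a_1,\ldots,a_k\in K$ such that $C\cap\bigcap_ia_i\inv O_{e_i}$ has positive measure for all $e\in\{0,1\}^k$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $P_1,\ldots,P_{2^k}\seq C$ be the sets obtained at stage $k$. The set $\Omega$ of $a\in K$ with $\eta(aP_j\cap C)>0$ for all $j$ is open and contains $1$. For each $j$ and each $e\in\{0,1\}$, the set of $a$ with $\eta(aP_j\cap O_e)>0$ is open. It is also dense in $\Omega$. Indeed, given $a\in\Omega$, take $z$ in the support of $\eta$ restricted to $aP_j\cap C$. Then $z\in\overline{O_e}$, so there are $v$ arbitrarily close to $1$ with $vz\in O_e$, and for these $\eta(vaP_j\cap O_e)>0$. Choose $a_{k+1}$ in all of these finitely many open sets.
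\end{proof}

\begin{proposition}\label{prop:suff}
If $\delta$ is lfsg, then \textnormal{(P1)--(P5)} hold for some measure $\mu$.
\end{proposition}
\begin{proof}
Let $S^g\seq S_{\delta^r}(G)$ be the set of generic types. It is invariant under both left and right translation. Let $K$ be the inverse limit of the compact groups $G/L$, over all normal $\delta^r$-type-definable subgroups $L$ of bounded index. Let $\eta$ be its Haar measure, and let $\pi\colon S_{\delta^r}(G)\to K$ be the natural map. It is continuous and equivariant on both sides, and $\pi(G)$ is dense. The normal core of a $\delta^r$-type-definable subgroup of bounded index is one of the groups $L$, so the kernel of $\pi$ on $G$ is $G^{00}_{\delta^r}$.

For $\delta^r$-definable $A$, put
\[
\widehat A=\pi(S^g\cap A),\qquad E_A=\widehat A\cap\widehat{G\setminus A},
\]
and let $C_A$ be the small set given by lfsg. We have $\widehat G=K$. If $A$ is generic, then finitely many translates of the closed set $\widehat A$ cover $K$, so $\widehat A$ has nonempty interior.

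\medskip
\noindent\emph{Step 1: stabilizers.} Let $\Stab(A)$ be the set of $g$ such that $gA\smd A$ is not generic. This is a subgroup. It is type-definable, because being covered by a given number of translates is a first-order condition. Suppose $x,y$ lie in the same sets $Ac\inv$, for $c\in C_A$. Then $x\inv A\smd y\inv A$ misses $C_A$, and so $yx\inv\in\Stab(A)$. Thus $\Stab(A)$ has bounded index, and it is $\delta^r$-type-definable by $(*)$. For $p\in S^g$ we obtain
\begin{equation}\label{eq:stab}
G^{00}_{\delta^r}\seq\bigcap_A\Stab(A)\seq\Stab(p)\seq G^{00}_{\delta^r},
\end{equation}
where the last inclusion holds because $\pi(gp)=\pi(g)\pi(p)$. Since $\Stab(Ah)=\Stab(A)$, it is enough to intersect over instances $A$ of $\delta$. So this group is also the common stabilizer of the generic $\delta$-types.

\medskip
\noindent\emph{Step 2: $E_A$ is nowhere dense.} Let $L$ be the normal core of $\Stab(A)$, and fix $p\in S^g$. The set $\{g:gp\in A\}$ is the preimage of some $U\seq G/L$. Take a small model $M_0\supseteq C_A$ over which $A$ and $L$ are defined, so that there is a continuous surjection $S_1(M_0)\to G/L$.

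Given $g_1,\ldots,g_k\in G$, the atom of $g_1\inv A,\ldots,g_k\inv A$ containing $p$ is generic, and so contains some $c\in C_A$. Then $g_iL\in U$ if and only if $g_i\in Ac\inv$. Thus the preimage of $U$ in $S_1(M_0)$ is a pointwise limit of the clopen sets $Ac\inv$. By Lemma \ref{lem:res}, $\partial U$ is nowhere dense.

Let $\pi_L$ be the map to $G/L$. Any $r\in S^g$ is the limit of a net $g_ip$, and then $g_iL\to\pi_L(r)\pi_L(p)\inv$. If this point is not in $\partial U$, it determines whether $r\in A$. So the image of $E_A$ in $G/L$ lies in $(\partial U)\pi_L(p)$. Since $K\to G/L$ is open, $E_A$ is nowhere dense.

\medskip
\noindent\emph{Step 3: $E_A$ is null.} The sets $O_0=K\setminus\widehat A$ and $O_1=K\setminus\widehat{G\setminus A}$ are open and disjoint. Let $O$ be an open set meeting $E_A$. Then $\pi\inv(O)\cap A$ contains a generic $\delta^r$-definable set $B$. Since $\widehat B$ has nonempty interior, it contains a point outside $E_A$, and this point lies in $O\cap O_1$. By symmetry, $E_A\seq\overline{O_0}\cap\overline{O_1}$.

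If $\eta(E_A)>0$, then Lemma \ref{lem:null} gives arbitrarily long tuples $(a_i)$ for which all the sets $\bigcap_ia_i\inv O_{e_i}$ are nonempty. This is an open condition on the tuple, so we may take $a_i=\pi(g_i)$. Then the sets $g_i\inv A$ are independent, as witnessed by types in $S^g$. This contradicts finite VC-dimension.

\medskip
\noindent\emph{Step 4: the measure.} Put $\mu(A)=\eta(\widehat A)$. By Step 3, $A\mapsto\widehat A$ is a Boolean homomorphism modulo null sets. So $\mu$ is a bi-invariant finitely additive probability measure, which is positive exactly on the generic sets. Right generic sets have positive measure. Conversely, if $A$ is generic then every $g\inv A$ meets $C_A$, so $G=AC_A\inv$, and $A$ is right generic by saturation. This proves (P1).

By Fact \ref{fact:VC}$(b)$, there is a countable set of instances $A_n$ of $\delta$ that is $\mu$-dense among all instances. As $\mu(gA\smd A)\leq\mu(gA_n\smd A_n)+2\mu(A\smd A_n)$, we get $G^{00}_{\delta^r}=\bigcap_n\Stab(A_n)$. So $G^{00}_{\delta^r}$ is $\delta^r$-type-definable of bounded index, and $K=G/G^{00}_{\delta^r}$. Now \eqref{eq:stab} gives (P2), and Step 3 gives (P4).

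The $\delta^r$-definable subgroups of finite index are exactly the preimages of the open subgroups of $K$. The intersection of the latter is the identity component, which gives (P3).

\medskip
\noindent\emph{Step 5: uniqueness.} This step follows \cite{ChSi} and \cite{CP}. Let $\nu$ be left $G^{00}_{\delta^r}$-invariant, and let $Z$ be a nonempty non-generic $\delta^r$-definable set. An element of a minimal left ideal of the Ellis semigroup of $S_{\delta^r}(G)$ maps every type into $S^g$. So for any types $q_1,\ldots,q_n$ there is $g$ with $gq_i\notin Z$ for all $i$. That is, no finite set of types pierces the left translates of $Z$.

By Fact \ref{fact:VC}$(c)$ and compactness, there is $k$ such that there are arbitrarily large finite families of left translates of $Z$ in which no $k$ members intersect. By saturation there is such a family $(g_iZ)$ of size $(|K|+\aleph_0)^+$. Infinitely many $g_i$ lie in one coset of $G^{00}_{\delta^r}$, and after translating we may assume that they lie in $G^{00}_{\delta^r}$. The corresponding sets all have measure $\nu(Z)$, so $\nu(Z)=0$.

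Thus $\nu$ is concentrated on $S^g$. If $\nu$ lifts $\eta$, then $\nu(A)\leq\eta(\widehat A)=\mu(A)$ for all $A$, and so $\nu=\mu$. Finally, every left-invariant measure lifts $\eta$, because $\pi(G)$ is dense. This proves (P5).
\end{proof}

We keep the notation $S^g$, $\pi$, $\widehat A$, $E_A$, $O_0$, $O_1$ for the converse. Property (P1) implies that generic types exist, so the next proposition completes the proof of Theorem \ref{thm:main}$(c)$.

\begin{proposition}\label{prop:nec}
Suppose \textnormal{(P1)}, \textnormal{(P2)} and \textnormal{(P4)} hold, and let $A$ be $\delta^r$-definable. Then some small set meets every generic Boolean combination of left translates of $A$. The same holds for right translates.
\end{proposition}
\begin{proof}
By (P1), left and right genericity agree, and the non-generic sets form an ideal invariant on both sides. So the argument is symmetric, and we treat left translates.

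First, if $Z$ is non-generic, then for each $k$ there is a finite set $F_k(Z)$ that is not covered by $k$ left translates of $Z$. Put $F_0(Z)=\{1\}$. The complement of $ZF_k(Z)\inv$ is right generic. So there is a finite set $\Sigma$ such that, for each $a\in G$, some $\sigma\in\Sigma$ satisfies $\sigma F_k(Z)\cap aZ=\emptyset$. Take $F_{k+1}(Z)=\Sigma F_k(Z)$.

Let $Q\seq K\setminus E_A=O_0\cup O_1$ be compact. The set of types in
\[
(\pi\inv(Q\cap O_1)\setminus A)\cup(\pi\inv(Q\cap O_0)\cap A)
\]
is closed and misses $S^g$, so it lies in a non-generic $\delta^r$-definable set $Z_Q$. For each open identity neighborhood $V\seq K$, choose a finite $F_V\seq G$ whose image meets every left translate of $V$. The union of the sets $F_k(Z_QF_V\inv)F_V$, over all $k$, $Q$ and $V$, is small. We show that it works.

Let $B$ be a generic atom of $a_1A,\ldots,a_kA$, and put $e_i=1$ if $B\seq a_iA$ and $e_i=0$ otherwise. The set $\widehat B$ has nonempty interior, and $E_A$ is closed and null. So we can choose $y\in\widehat B\setminus\bigcup_i\pi(a_i)E_A$. Then $\pi(a_i)\inv y\in O_{e_i}$ for all $i$. Choose $V$ and $Q$ with $\pi(a_i)\inv yV\seq Q\cap O_{e_i}$ for all $i$. Every $g\in G\setminus\bigcup_ia_iZ_Q$ with $\pi(g)\in yV$ then lies in $B$. Take $f\in F_k(Z_QF_V\inv)$ outside $\bigcup_ia_iZ_QF_V\inv$, and then $f'\in F_V$ with $\pi(ff')\in yV$. We have $ff'\in B$.
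\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(d)$]
For $\delta$-definable $A$, put $H_A=\{h:\mu(Ah\smd A)=0\}$, and let $H=\bigcap_AH_A$. Since $\mu(Ah\smd A)=\eta(\widehat A\pi(h)\smd\widehat A)$, the group $H_A$ is the preimage of a closed subgroup of $K$. So it is type-definable of bounded index.

Let $C$ be the small set given by Proposition \ref{prop:nec} for right translates of $A$. Suppose $x,y$ lie in the same sets $c\inv A$, for $c\in C$. Then $Ax\inv\smd Ay\inv$ misses $C$, and so $x\inv y\in H_A$. The sets $c\inv A$ are $\delta$-definable, so $H_A$ is $\delta$-type-definable by $(*)$. Hence $G^{00}_\delta\seq H$.

Conversely, let $h\notin G^{00}_\delta$. By part $(a)$ and saturation, there is a $\delta$-definable $A\supseteq G^{00}_\delta$ with $Ah\cap A=\emptyset$. This $A$ is generic, so $h\notin H$. Thus $H=G^{00}_\delta$.

For $\delta$-definable $A$ and $h\in H$ we have $S^g\cap Ah=S^g\cap A$, so $\widehat A$ is right $\pi(H)$-invariant. Let $R$ be the normal core of $H$. Then $\widehat A$ is a union of cosets of the normal subgroup $\pi(R)$, and so is left $\pi(R)$-invariant. Therefore $R\seq\Stab(A)$ for all $\delta$-definable $A$, and $R\seq G^{00}_{\delta^r}$ by Step 1 of Proposition \ref{prop:suff}. The reverse inclusion holds because $G^{00}_{\delta^r}$ is a normal subgroup contained in $H$. By part $(b)$, $K$ is finite-dimensional.

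Finally, the generic $\delta$-types are the restrictions of the types in $S^g$. As $\widehat A$ and $\widehat{G\setminus A}$ are right $\pi(H)$-invariant, the exceptional set of $A$ in $G/G^{00}_\delta$ has preimage exactly $E_A$ in $K$. So it is closed and null.
\end{proof}

\section{Examples and finite groups}\label{sec:ex}

Let $\T=\R/\Z$. In the first two examples, $G$ is a saturated extension of a nonprincipal ultraproduct over primes $p$, with a predicate for $A$, and $\delta(x;y)$ is the formula $yx\in A$.

\begin{example}\label{ex:sharp}
Take the groups $(\Z/p\Z)^n$ with $A=[0,p/4)^n$. Any $m$ translates of $A$ have at most $(2m)^n$ atoms, so $\vc^*(\delta)\leq n$. The kernel of the standard part map $G\to\T^n$ is an intersection of translates of $A$. So $\dim(G/G^{00}_\delta)=\dpr(\delta)=\vc^*(\delta)=n$. Similarly, $\mathrm{SO}(2)^n$ in a real closed field gives equality in Theorem \ref{thm:global}.
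\end{example}

\begin{example}\label{ex:wreath}
Take the groups $(\Z/p\Z)^n\rtimes\Z/n\Z$, with the cyclic shift action, and $A=\{(t,0):t_1\in[0,p/4)\}$. A left translate of $A$ lies in one coset of the base group, where it restricts to an arc a single coordinate determined by that coset. So $m$ left translates have at most $2m+n$ atoms, and $\vc^*(\delta)\leq1$. Conjugates of $A$ restrict every coordinate of the base group, so the kernel of $G\to\T^n\rtimes\Z/n\Z$ is $\delta^r$-type-definable. Hence $\dim(G/G^{00}_{\delta^r})\geq n$.
\end{example}

\begin{example}\label{ex:free}
Let $F$ be free on $x_0,x_1,\ldots$. Let $S_n$ be the set of reduced words ending in $x_n$, let $\chi_n\colon F\to\Z/2\Z$ count occurrences of $x_{n+1}^{\pm1}$, and put $A_n=S_n\cap\ker\chi_n$. In the Cayley tree, $h\in aS_n$ if and only if the path from $h$ to $a$ begins with the edge to $hx_n\inv$.

For fixed $h$ and $n$, the set of such $a$ is a half-tree, and two half-trees are never independent. So the left translates of $S_n$ have VC-dimension at most $1$. Hence independent families of left translates of $A_n$ have size bounded by an absolute constant. If $n,n',n''$ are distinct, then $aS_n\cap a'S_{n'}\cap a''S_{n''}$ contains no point except possibly the median of $a,a',a''$. So an independent family of at least four sets $aA_n$ involves at most two indices $n$. Thus the family of all the sets $aA_n$ has finite VC-dimension.

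Expand $F$ by $R=\bigcup_nA_n\times\{x_n\}$. Then $\delta(x;y,z):=R(yx,z)$ is invariant and NIP. However,
\[
\ker\chi_n=A_nx_n\inv\cup A_n(x_{n+2}x_n)\inv.
\]
So infinitely many subgroups of index $2$ are defined by a disjunction of two instances of $\delta^r$. In a saturated extension $G$ there are unboundedly many such subgroups, and $G^{00}_{\delta^r}$ has unbounded index.
\end{example}

In the NIP arithmetic regularity lemma of Conant, Pillay and Terry \cite{CPT}, and in its new proof by Conant and Terry \cite{CT}, the bound on the rank of the Bohr set depends on the error parameter. Theorem \ref{thm:main} removes this dependence. Our constant $n$ is ineffective, whereas \cite{CT} also has a version with coset nilprogressions and polynomial dependence on the error. We use the supremum norm on $\T^d$.

\begin{corollary}
For $d\geq1$ and $\epsilon>0$ there is $n$ with the following property. Let $G$ be a finite group, and let $A\seq G$ be a set whose right translates have VC-dimension at most $d$. Then there are a normal subgroup $H$ of index at most $n$ and a homomorphism $\tau\colon H\to\T^d$ such that every $b$ in
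\[
B=\{h\in H:\|\tau(h)\|<1/n\}
\]
satisfies $|Ab\smd A|\leq\epsilon|G|$. Consequently, for all but $\sqrt\epsilon|G|$ elements $g\in G$, one of $gB\cap A$ and $gB\setminus A$ has size at most $\sqrt\epsilon|B|$.
\end{corollary}
\begin{proof}
The second statement follows from the first by Markov's inequality. Suppose the first fails, and let $(G_n,A_n)$ be a counterexample for $n$. Let $(G,A)$ be a saturated extension of a nonprincipal ultraproduct of these, with the counting measure $\mu$. Let $\delta(x;y)$ be $yx\in A$. By the Sauer--Shelah lemma, $\vc^*(\delta)\leq d$.

Put $K=G/G^{00}_{\delta^r}$ and $L=\pi(G^{00}_\delta)$, so that $\dim(K/L)\leq d$. The function $h\mapsto\mu(Ah\smd A)$ factors through a continuous function on $K$ that vanishes on $L$. This function is less than $\epsilon/2$ on $LN$, for some closed normal $N$ with $K/N$ Lie.

Compactifications of pseudofinite groups have abelian identity component \cite{NST}, so the identity component $T$ of $K/N$ is a torus. Its preimage $H\leq G$ is definable, normal and of finite index. The torus $T/(T\cap LN/N)$ has dimension at most $d$, and so we obtain a homomorphism $\tau\colon H\to\T^d$. By compactness there is $0<\rho<1/12$ such that $\|\tau(h)\|<6\rho$ implies $\mu(Ah\smd A)<\epsilon/2$.

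Choose a definable map $\tau'\colon H\to\T^d$ with finite image that is within $\rho$ of $\tau$. By \L o\'s's theorem, for infinitely many $n$ there are a normal subgroup $H_n\leq G_n$ of index $[G:H]$ and a map $\tau_n\colon H_n\to\T^d$ such that
\begin{itemize}
\item the defect $b(x,y)=\tau_n(x)+\tau_n(y)-\tau_n(xy)$ always has norm less than $3\rho$;
\item $\|\tau_n(h)\|<5\rho$ implies $|A_nh\smd A_n|\leq\epsilon|G_n|$.
\end{itemize}

We correct $\tau_n$ by the standard averaging argument \cite{Kaz}. Lift $b$ to $(-3\rho,3\rho)^d$. Since $12\rho<1$, the identity $b(x,y)+b(xy,z)=b(y,z)+b(x,yz)$ holds in $\R^d$. Let $a(x)$ be the average of $b(x,z)$ over $z\in H_n$. Averaging the identity over $z$ gives $b(x,y)=a(x)+a(y)-a(xy)$. So $\tau_n-a$ is a homomorphism within $3\rho$ of $\tau_n$. For $n\geq\max\{[G:H],1/\rho\}$, this contradicts the choice of $(G_n,A_n)$.
\end{proof}

\begin{thebibliography}{99}

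\bibitem{BZ} G. Basso and A. Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.

\bibitem{CGK} A. Chernikov, K. Gannon, and K. Krupi\'nski, \emph{Definable convolution and idempotent Keisler measures III. Generic stability, generic transitivity, and revised Newelski's conjecture}, arXiv:2406.00912.

\bibitem{ChSi} A. Chernikov and P. Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. \textbf{31} (2018), 609--641.

\bibitem{CP} G. Conant and A. Pillay, \emph{Pseudofinite groups and VC-dimension}, arXiv:1802.03361.

\bibitem{CPT} G. Conant, A. Pillay, and C. Terry, \emph{Structure and regularity for subsets of groups with finite VC-dimension}, arXiv:1802.04246.

\bibitem{CT} G. Conant and C. Terry, \emph{Stabilizers and NIP arithmetic regularity}, arXiv:2509.04271.

\bibitem{FGJO} G. Fuhrmann, E. Glasner, T. J\"ager, and C. Oertel, \emph{Irregular model sets and tame dynamics}, Trans. Amer. Math. Soc. \textbf{374} (2021).

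\bibitem{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem{GM} E. Glasner and M. Megrelishvili, \emph{Representations of dynamical systems on Banach spaces not containing $\ell_1$}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{HK} D. M. Hoffmann and K. Krupi\'nski, \emph{On tame amenable flows and generalized Newelski's conjecture}, arXiv:2610.33830.

\bibitem{Hr} E. Hrushovski, \emph{Approximate equivalence relations}, arXiv:2406.19513.

\bibitem{Kaz} D. Kazhdan, \emph{On $\epsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{Kr} H. Kreidler, \emph{Compact operator semigroups applied to dynamical systems}, Semigroup Forum \textbf{97} (2018).

\bibitem{Mat} J. Matou\v sek, \emph{Bounded VC-dimension implies a fractional Helly theorem}, Discrete Comput. Geom. \textbf{31} (2004), 251--255.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

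\bibitem{New} L. Newelski, \emph{Topological dynamics of definable group actions}, J. Symbolic Logic \textbf{74} (2009), 50--72.

\bibitem{NST} N. Nikolov, J. Schneider, and A. Thom, \emph{Some remarks on finitarily approximable groups}, J. \'Ec. polytech. Math. \textbf{5} (2018), 239--258.

\bibitem{Sh} S. Shelah, \emph{Minimal bounded index subgroup for dependent theories}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1087--1091.

\bibitem{Sibook} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{SimGCD} P. Simon, \emph{VC-sets and generic compact domination}, Israel J. Math. \textbf{218} (2017), 27--41.

\bibitem{So} P. A. Soto Moreno, \emph{On some NIP fragments of fields}, arXiv:2602.03261.

\bibitem{St} A. Stonestrom, \emph{Some results on NIP groups and their Ellis groups}, arXiv:2607.26265.

\end{thebibliography}
\end{document}
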